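\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uX}{\underline{X}}

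\title[Coexistence in infinite landscapes]{Coexistence under random switching in infinite landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Invasion rates are the standard tool for deciding whether species coexist in a fluctuating environment. The theorems behind this tool concern continuous densities in a finite habitat, where a population made of individuals can only coexist for a finite time. We study $n$ species that disperse between the patches of $\Z^d$. Each patch follows a Kolmogorov system driven by its own randomly switching environment. We prove that the invasion criterion, imposed only on translation invariant states, implies stochastic persistence for any number of species, any dimension and any dispersal rates. It also implies coexistence for all time in the individual-based model: if the patches are large enough, there is a stationary distribution that contains every species. For two competitors the criterion is sharp. As an application, rock-paper-scissors competition with large patches coexists in every dimension as soon as its rates fluctuate at all. It can do so even when each isolated patch is driven to extinction.
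\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Ecologists usually decide whether species can live together by asking whether they recover from rarity. The long-run per-capita growth rate of a rare species is called its invasion rate. For a well-mixed habitat this reasoning has a firm foundation. Hofbauer \cite{H81} showed that a deterministic community persists if a weighted sum of the invasion rates is positive in all states with missing species. The criterion remains valid under environmental noise \cite{SBA11,HN18,B23}. Hening and Sabharwal \cite{HS25}, whose paper is our starting point, prove it for piecewise deterministic Markov processes (PDMP), in which the environment switches at random between finitely many states. There are also versions for finitely many patches \cite{RS14}, and for stochastic partial differential equations in which a species is measured by its total mass \cite{FS26}.

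These results treat continuous densities. When a finite habitat holds finitely many individuals, species are eventually lost, and persistence of the densities describes only a long transient. Coexistence for all time calls for an infinite habitat. Ecologists do apply invasion analysis to infinite landscapes with local dispersal \cite{SC04}, but we know of no general theorem that justifies it.

The rigorous results on infinite lattices come from the theory of interacting particle systems. Durrett and Levin \cite{DL94} proposed to predict coexistence from the mean-field differential equation. Durrett \cite{D02} proved that mutual invasibility implies coexistence in many models with two or three species. He works in a constant environment with fast stirring, and he needs a convex Lyapunov function for the mean-field equation. Other results assume weak competition between species \cite{BEM07,BD07}, or treat particular two-species models with long-range dispersal \cite{CDL09}. Cyclic competition has been especially resistant. Its mean-field equation has no attracting interior state, and coexistence in the cyclic biased voter model of \cite{DL98} is among the open problems listed in \cite{D09}.

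This paper establishes the invasion criterion on $\Z^d$, with environmental and demographic noise together. We put a copy of the switching model in each patch and let the species disperse. The invasion rate of a missing species is then the growth exponent of a linear equation whose random potential is generated by the residents. We prove the following.
\begin{itemize}
\item If every translation invariant stationary law with missing species can be invaded, then all the species persist and spread at a positive speed.
\item Under the same condition the individual-based model coexists forever, provided the patches are large.
\item For two competitors the condition is mutual invasibility, and a negative invasion rate rules out persistence.
\item Dispersal raises an invasion rate strictly above the mean fitness, unless the fitness is the same in all patches. This turns neutral cycles into coexistence.
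\end{itemize}
The first two results need no monotonicity or convexity, and no assumption that dispersal is fast or slow. They give coexistence for the cyclic biased voter model with large patches in any switching environment that affects its rates. We do not settle the problem in a constant environment.

Section \ref{s:pdmp} describes the model and states the theorems, and Section \ref{s:app} applies them. Section \ref{s:prep} collects facts about the linear equation, which are proved in Appendix \ref{a:proofs}. Persistence is proved in Section \ref{s:perm}, coexistence of finite populations in Section \ref{s:finite}, and the sharp result for two competitors in Section \ref{s:extin}.

Several tools are borrowed. The passage from an averaged logarithmic Lyapunov function to a moment bound follows \cite{HN18,B23,HS25}. The comparison with oriented percolation is the block method of \cite{DN94,D95}. The linear equation is the parabolic Anderson model \cite{CM94}, and the strict inequality in Lemma \ref{l:strict} was obtained for ergodic potentials in \cite{GHM12}. The main new step is a lower bound for local growth that is continuous up to the extinction set. Averaging it over space and time lets us use only translation invariant laws, and still gives estimates that are uniform in the surrounding configuration.

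\section{Piecewise Deterministic Markov Processes on a Lattice}\label{s:pdmp}

Let $Q$ generate an irreducible Markov chain on $\CN=\{1,\dots,n_0\}$, with stationary law $\nu$. The environments $r_u(t)$, $u\in\Z^d$, are independent chains with generator $Q$. The density $X_i(t,u)$ of species $i$ in patch $u$ satisfies
\begin{equation}\label{e:main}
\partial_tX_i(t,u)=X_i(t,u)f_i(\BX(t,u),r_u(t))+\kappa_i\Delta X_i(t,u),\qquad i=1,\dots,n.
\end{equation}
Here $d\ge1$, the dispersal rates $\kappa_i$ are positive, and $\Delta w(u)=\sum_{v\sim u}(w(v)-w(u))$ is the sum over nearest neighbors. Without dispersal each patch is a Kolmogorov PDMP as in \cite{HS25}, with switching rates that do not depend on the densities. We write $|u|$ for the $\ell^1$ norm on $\Z^d$, $\|\bx\|$ for the maximum norm on $\R^n$, and $\uX=\min_iX_i$.

The following assumption holds throughout. It makes a compact set $\D$ the state space of a patch.

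\begin{asp}\label{a:basic}
The functions $f_i(\cdot,k)$ are Lipschitz on $\D$, and one of the following holds.
\begin{itemize}
\item[(C)] $\D=[0,1]^n$, and $f_i(\bx,k)\le0$ when $x_i=1$.
\item[(S)] $\D=\{\bx\in[0,1]^n:\sum_ix_i=1\}$ with $n\ge2$, $\sum_ix_if_i(\bx,k)=0$ on $\D$, and all the $\kappa_i$ are equal.
\end{itemize}
\end{asp}

After a change of units, (C) covers competitive and predator-prey Lotka-Volterra systems with self-limitation. Case (S) describes competition for a fixed amount of space. By Picard iteration and the maximum principle, \eqref{e:main} has a unique solution in $\D^{\Z^d}$ for each initial state and each path of the environment. Thus $Z(t)=(\BX(t,\cdot),r(t))$ is a Markov process on
\[
\Se=(\D\times\CN)^{\Z^d}.
\]
This space is compact in the product topology, and $Z$ is Feller by Lemma \ref{l:local}. We denote by $\tau_u$ the spatial shift, $(\tau_uz)(v)=z(u+v)$. The extinction set
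\[
\Se_0=\{z\in\Se: x_i\equiv0\text{ for some }i\}
\]
is closed and invariant. A species that is present somewhere has positive density everywhere at all later times.

\begin{deff}
The process is stochastically persistent in probability if for each $\eps>0$ there is $\delta>0$ such that
\[
\liminf_{t\to\infty}\PP_z\{\uX(t,u)\ge\delta\}\ge1-\eps\qquad\text{for all }z\notin\Se_0,\ u\in\Z^d.
\]
It is almost surely stochastically persistent if for each $\eps>0$ there is $\delta>0$ such that, for all such $z$ and $u$,
\[
\liminf_{t\to\infty}\frac1t\int_0^t\1_{\{\uX(s,u)\ge\delta\}}\,ds\ge1-\eps\qquad\PP_z\text{-a.s.}
\]
\end{deff}

A rare species grows according to a linear equation $\partial_tw=\kappa\Delta w+\xi w$ with a bounded potential $\xi(t,u)$. Its fundamental solution is
\begin{equation}\label{e:G}
G(s,v;t,u)=E\Big[\exp\Big(\int_s^t\xi(t',W_{t'})\,dt'\Big)\1_{\{W_t=u\}}\,\Big|\,W_s=v\Big],
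\end{equation}
where $E$ averages only over a random walk $W$ with generator $\kappa\Delta$. We write $G_i$ for this kernel when $\kappa=\kappa_i$ and $\xi(t,u)=f_i(\BX(t,u),r_u(t))$.

Let $\M$ be the set of stationary distributions of $Z$ that are translation invariant and supported on $\Se_0$. It is convex and weakly compact.

\begin{deff}
The invasion rate of species $i$ with respect to $\mu\in\M$ is
\begin{equation}\label{e:lambda}
\lambda_i(\mu)=\lim_{t\to\infty}\frac1t\,\E_\mu\Big[\1_{\{X_i\equiv0\}}\ln G_i(0,0;t,0)\Big].
\end{equation}
\end{deff}

\begin{rmk}
The limit exists by superadditivity; see Lemma \ref{l:G}. It is the growth rate, observed at the place of introduction, of an infinitesimal amount of species $i$. A resident species is assigned the rate $0$, which is its value in a single patch.
\end{rmk}

\begin{asp}\label{a:inv}
For every $\mu\in\M$ we have $\max_i\lambda_i(\mu)>0$.
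\end{asp}

This is the persistence condition of \cite{SBA11,HN18,HS25}, with \eqref{e:lambda} in place of the mean fitness. The residents may also have stationary laws that are not translation invariant. Nothing is required of those.

\begin{thm}\label{t:pers}
Suppose that Assumption \ref{a:inv} holds. There are $\theta>0$ and $C\ge1$ with the following property. If $\uX(0,0)\ge\delta>0$, then, whatever the rest of the initial state $z$,
\begin{equation}\label{e:moment}
\E_z\big[\uX(t,u)^{-\theta}\big]\le C\qquad\text{whenever }t\ge C\big(1+|u|+\ln(1/\delta)\big).
\end{equation}
The process is stochastically persistent in probability and almost surely stochastically persistent. It has a translation invariant stationary distribution $\pi$ with $\pi(\Se_0)=0$.
\end{thm}

We next replace densities by individuals. Let $b_u(z)\in\R^n$ denote the right side of \eqref{e:main}, and let the integer $K$ be the size of a patch.

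\begin{deff}\label{d:ibm}
An individual-based version of \eqref{e:main} is specified by a finite set $\Sigma$ of transitions. Each $\sigma\in\Sigma$ has a finitely supported jump $\zeta_\sigma:\Z^d\to\Z^n$ and a bounded rate $\omega_\sigma:\Se\to[0,\infty)$ that depends on finitely many patches. We require
\begin{equation}\label{e:drift}
\sum_{\sigma\in\Sigma}\sum_{v\in\Z^d}\zeta_\sigma(u-v)\,\omega_\sigma(\tau_vz)=b_u(z).
\end{equation}
In the process $Z^K=(\BX^K,r)$ the environment evolves as before, and $\BX^K(t,u)\in\D\cap K^{-1}\Z^n$. For each $(\sigma,v)$ the configuration $\BX^K$ jumps by $\zeta_\sigma(\cdot-v)/K$ at rate $K\omega_\sigma(\tau_vZ^K)$. Jumps that would leave $\D^{\Z^d}$ must have rate zero.
\end{deff}

This is a finite range particle system, so it is a well-defined Feller process \cite{L85}. It has $KX_i^K(t,u)$ individuals of species $i$ in patch $u$. An absent species never reappears, since its drift is zero and it has no negative jumps.

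\begin{rmk}\label{r:examples}
In case (C), write $f_i=f_i^{\rm b}-f_i^{\rm d}$ with bounded nonnegative per-capita birth and death rates, and $f_i^{\rm b}=0$ when $x_i=1$. Let an individual move to a neighboring patch $v$ at rate $\kappa_i(1-x_i(v))$.

In case (S) each patch has $K$ individuals. Let one of type $j$ be replaced by one of type $i$ at total rate $Kx_ix_jc_{ij}(\bx,k)$, where $f_i=\sum_jx_j(c_{ij}-c_{ji})$; one possible choice is $c_{ij}=(f_i-f_j)^+$. Let each pair of neighboring patches exchange two uniformly chosen individuals at rate $\kappa K$. Both constructions satisfy \eqref{e:drift}.
\end{rmk}

\begin{thm}\label{t:finite}
Suppose that Assumption \ref{a:inv} holds, and fix an individual-based version of \eqref{e:main}. For each $\eps\in(0,1)$ there are $\delta>0$ and $K_0$ such that the following holds for all $K\ge K_0$.
\begin{enumerate}
\item If one patch initially holds at least $\delta K$ individuals of each species, then with probability at least $1-\eps$ no species ever dies out.
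\item There is a translation invariant stationary distribution under which each species almost surely has infinitely many individuals. Under it, a given patch holds at least $\delta K$ individuals of each species with probability at least $1-\eps$.
\end{enumerate}
\end{thm}

The rates \eqref{e:lambda} can rarely be computed exactly. The next bound is often enough to check Assumption \ref{a:inv}.

\begin{thm}\label{t:gain}
For every $\mu\in\M$ and every $i$,
\[
\lambda_i(\mu)\ge\int f_i(\bx(0),r_0)\,d\mu .
\]
The inequality is strict unless, $\mu$-almost surely, $f_i(\bx(u),r_u)$ is the same in all patches $u$.
\end{thm}

Finally, consider two competitors. By this we mean case (C) with $n=2$ and with $f_1,f_2$ nonincreasing in both densities. Take the environment stationary on the whole time axis, and start \eqref{e:main} at time $s$ from $X_1\equiv1$, $X_2\equiv0$. By the comparison principle, $X_1$ decreases to a stationary solution $\bar X_1$ as $s\to-\infty$. Let $\mu_1\in\M$ be the law of $(\bar X_1,0,r)$ at time $0$. Define $\bar X_2$ and $\mu_2$ in the same way.

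\begin{thm}\label{t:two}
For two competitors the following holds.
\begin{enumerate}
\item If $\lambda_2(\mu_1)>0$ and $\lambda_1(\mu_2)>0$, then Assumption \ref{a:inv} holds.
\item Suppose that $\lambda_2(\mu_1)<0$. Start from a stationary environment, $X_1\equiv1$ and $X_2=\delta\1_{\{0\}}$. The probability that $\sum_uX_2(t,u)\to0$ exponentially fast tends to $1$ as $\delta\to0$. In particular the process is not persistent in either sense. The symmetric statement holds if $\lambda_1(\mu_2)<0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{t:two} covers the lattice version of the switching Lotka-Volterra model of \cite{BL16}. For three or more species we claim only that Assumption \ref{a:inv} is sufficient. We make no claim that the stationary distributions above are unique.
\end{rmk}

\section{Applications}\label{s:app}

We say that \emph{coexistence holds} when Assumption \ref{a:inv} is satisfied, so that Theorems \ref{t:pers} and \ref{t:finite} both apply. For a given dispersal rate and a function $a:\CN\to\R$, put
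\[
\Lambda(a)=\lim_{t\to\infty}\frac1t\,\E\ln G(0,0;t,0),\qquad \bar a=\sum_k\nu_ka(k),
\]
where the potential is $a(r_u(t))$ and the environment is stationary. Lemma \ref{l:Lambda} shows that $\bar a\le\Lambda(a)\le\max a$, that $\Lambda(a)>\bar a$ if $a$ is not constant, and that $\Lambda(a)\to\max a$ as the switching is slowed down.

\subsection{Rock-paper-scissors}
Take case (S) with $n=3$ and indices modulo $3$. Let $f_i(\bx,k)=(A(k)\bx)_i-\bx\cdot A(k)\bx$, where
\[
A_{ii}(k)=0,\qquad A_{i+1,i}(k)=\alpha_i(k)>0,\qquad A_{i,i+1}(k)=-\beta_i(k)<0 .
\]

\begin{thm}\label{t:rps}
Coexistence holds if
\begin{equation}\label{e:rps}
\prod_{i=1}^3\Lambda(\alpha_i)>\prod_{i=1}^3|\Lambda(-\beta_i)|.
\end{equation}
In particular, suppose that $\prod_i\bar\alpha_i\ge\prod_i\bar\beta_i$ and that at least one of the six rates depends on the environment. Then coexistence holds for every $d\ge1$ and every $\kappa>0$.
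\end{thm}

\begin{proof}
Let $\mu\in\M$. The event $\{x_{i-1}\equiv0\}$ is invariant in time and space, so conditioning on it, when it has positive probability, gives another element of $\M$. Under the conditioned law the Laplacian has mean zero, and \eqref{e:main} gives
\[
0=\frac{d}{dt}\E X_{i+1}(t,0)=\E\big[X_iX_{i+1}(\alpha_i(r_0)X_i+\beta_i(r_0)X_{i+1})\big].
\]
A species that is present is positive everywhere, so one of the species $i$, $i+1$ is absent. Hence $\M$ is the convex hull of the three monocultures $m_1,m_2,m_3$. At $m_i$ the invasion rates are
\[
\lambda_i=0,\qquad\lambda_{i+1}=\Lambda(\alpha_i)>0,\qquad\lambda_{i-1}=\Lambda(-\beta_{i-1})<0 .
\]
For positive weights $p_1,p_2,p_3$, the ratios $p_{i+1}/p_{i-1}$ can be any three positive numbers with product $1$. So \eqref{e:rps} gives weights with $\sum_jp_j\lambda_j(m_i)>0$ for all $i$. Since $\lambda_j$ is affine, Assumption \ref{a:inv} follows.

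For the last assertion, note that $\Lambda(\alpha_i)\ge\bar\alpha_i$ and $|\Lambda(-\beta_i)|\le\bar\beta_i$, with strict inequality for each rate that is not constant.
\end{proof}

When $\alpha_i=\beta_i$ we may take $c_{i+1,i}=\alpha_i$, and all other $c_{ij}=0$, in Remark \ref{r:examples}. This is the cyclic biased voter model with $K$ individuals per site and stirring. An arbitrarily small fluctuation of one rate, at any switching speed, therefore gives coexistence for all large $K$, even when $d=1$.

The theorem also applies when an isolated patch collapses. Let $\alpha_i(k)=\alpha\chi(k)$ and $\beta_i(k)=\beta\chi(k)$, where $\beta>\alpha$ and $\chi>0$ is not constant. In an isolated patch
\[
\frac{d}{dt}\ln(X_1X_2X_3)=-\chi(r(t))(\beta-\alpha)\big(1-3(X_1X_2+X_2X_3+X_3X_1)\big).
\]
The last factor is positive away from the center of the simplex, so $X_1X_2X_3\to0$ from every other initial point. On $\Z^d$, condition \eqref{e:rps} reads $\Lambda(\alpha\chi)+\Lambda(-\beta\chi)>0$. It holds for any given switching rates if $\beta-\alpha$ is small. It holds for slow switching whenever $\alpha\max\chi>\beta\min\chi$. A related effect for finitely many patches with fixed environments was found in \cite{SK13}.

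\subsection{Zero-sum competitive networks}
Take case (S) with $f(\bx,k)=\chi(k)A\bx$. Here $\chi>0$ is not constant, and $A$ is an antisymmetric $n\times n$ matrix whose kernel is spanned by a positive vector $\bp$. Such networks are proposed in \cite{AL11} as a model of diverse communities. An isolated patch conserves $\prod_iX_i^{p_i}$, so it is not persistent.

\begin{prop}
Coexistence holds for every $d\ge1$, every $\kappa>0$ and every $Q$.
\end{prop}

\begin{proof}
We have $\sum_ip_if_i=0$. By Theorem \ref{t:gain}, $\sum_ip_i\lambda_i(\mu)>0$ unless
\[
\chi(r_0(t))A\BX(t,0)=\chi(r_v(t))A\BX(t,v)\qquad\PP_\mu\text{-a.s. for all rational }t>0,
\]
where $v\sim0$. Suppose that this identity holds. From any initial state, and for any $k$ and $t>0$, the event $\{r_0(t)=k,\ r_v(t)=r_v(0)\}$ has positive probability. The densities change at a bounded speed. Letting $t\to0$, we get $\chi(k)A\bx(0)=\chi(r_v)A\bx(v)$ for all $k$, for $\mu$-almost every state. Thus $A\bx(0)=0$. This is impossible because $\bx(0)\ne0$ has a zero coordinate.
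\end{proof}

\subsection{Many species on one resource}
Take case (S) with $f_i(\bx,k)=a_i(k)-\sum_jx_ja_j(k)$, so that space is the only limiting factor. In an isolated patch, $X_i(t)/X_j(t)$ equals its initial value times a factor that does not depend on the initial densities. Persistence is therefore impossible, in line with the competitive exclusion principle of \cite{HN20}.

\begin{prop}
Let $c_i=a_i-\max_{j\ne i}a_j$. Coexistence holds if $\Lambda(c_i)>0$ for all $i$. In particular, for any $n$, $d$ and $\kappa$, it holds for slow enough switching if each species is the unique best competitor in some environment.
\end{prop}

\begin{proof}
On $\{X_i\equiv0\}$ the potential of species $i$ is at least $c_i(r_u(t))$. Lemma \ref{l:line} and bounded convergence give $\lambda_i(\mu)\ge\mu\{x_i\equiv0\}\Lambda(c_i)$. For $\mu\in\M$ at least one of these probabilities is positive.
\end{proof}

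\subsection{Weakly coupled patches}
The single-patch criterion of \cite{HS25} carries over to the lattice.

\begin{prop}
Suppose that $\max_i\int f_i\,dm>0$ for every invariant probability measure $m$ of an isolated patch that is supported on $\{\min_ix_i=0\}$. Then coexistence holds whenever $\max_i\kappa_i$ is small enough.
\end{prop}

\begin{proof}
Otherwise there are dispersal rates tending to $0$ and corresponding laws $\mu^j\in\M$ with $\lambda_i(\mu^j)\le0$ for all $i$. Let $m$ be a limit point of their marginals at the origin. It is supported on $\{\min_ix_i=0\}$, and $\int f_i\,dm\le0$ for all $i$ by Theorem \ref{t:gain}. On bounded time intervals the patch at the origin differs from an isolated patch by $O(\max_i\kappa_i)$. So $m$ is invariant for the isolated patch, which is a contradiction.
\end{proof}

\subsection{Single species dynamics}
Take case (C) with $n=1$ and $f(x,k)\le f(0,k)$. If $\Lambda(f(0,\cdot))>0$, the individual-based model survives for large $K$ by Theorem \ref{t:finite}. Suppose instead that $\Lambda(f(0,\cdot))<0$ and that the environment is stationary. The conditional mean $w=\E[X^K\mid r]$ satisfies $\partial_tw\le\kappa\Delta w+f(0,r_u)w$. By Lemma \ref{l:line}, every finite population then dies out almost surely, for every $K$. The threshold in Theorem \ref{t:finite} is therefore exact in this case.

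\section{Preliminary lemmas}\label{s:prep}

The proofs for this section are in Appendix \ref{a:proofs}. The first lemma says that distant patches have little influence over a bounded time.

\begin{lm}\label{l:local}
There is $L>0$ with the following property. Let $r$ and $r'$ be environment paths that agree on $\{|u|\le R\}$ during $[0,T]$, and let $\by'$ solve \eqref{e:main} in the environment $r'$. Suppose that a measurable $\by:[0,T]\times\Z^d\to\D$ satisfies
\[
\Big\|\by(t,u)-\by'(0,u)-\int_0^tb_u(\by(s),r(s))\,ds\Big\|\le\eta\qquad\text{for }t\le T,\ |u|\le R .
\]
Then $\|\by(t,u)-\by'(t,u)\|\le e^{Lt}(\eta+e^{|u|-R})$ for all $t\le T$ and all $u$.

Consequently, if $z_j\to z$, the processes can be coupled so that $\BX(t,u)$, $r_u(t)$ and $G_i(s,v;t,u)$ converge almost surely. In particular $Z$ is Feller.
\end{lm}

Let $P_t(v,u)$ be the transition probabilities of the walk in \eqref{e:G}.

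\begin{lm}\label{l:G}
Suppose that $|\xi|\le F$. There is $F_1\ge F$, depending only on $F,\kappa,d$, such that for $s\le t'\le t$
\begin{gather}
G(s,v;t,u)\ge G(s,v;t',w)\,G(t',w;t,u),\label{e:super}\\
e^{-F(t-s)}P_{t-s}(v,u)\le G(s,v;t,u)\le e^{F(t-s)}P_{t-s}(v,u),\label{e:sandwich}\\
G(s,v;t,u)\ge e^{-F_1(t-s)}\qquad\text{if }t-s\ge|u-v|.\label{e:cone}
\end{gather}
The solutions of \eqref{e:main} satisfy
\begin{equation}\label{e:FK}
X_i(t,u)=\sum_vX_i(s,v)\,G_i(s,v;t,u).
\end{equation}
\end{lm}

For \eqref{e:main} we fix $F$ and $F_1$ that work for all the species. If a bounded random potential is stationary in time, then \eqref{e:super}--\eqref{e:cone} show that
\[
\gamma(\xi):=\lim_{t\to\infty}\frac1t\,\E\ln G(0,0;t,0)=\sup_{t>0}\frac1t\,\E\ln G(0,0;t,0)
\]
exists and lies in $[-F_1,F]$.

\begin{lm}\label{l:strict}
Let $\xi$ be bounded, right-continuous in time, and stationary in time and space. Then $\gamma(\xi)\ge\E\xi(0,0)$. The inequality is strict if $\PP\{\xi(0,0)\ne\xi(0,\be)\}>0$ for some unit vector $\be\in\Z^d$.
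\end{lm}

For symmetric potentials the total mass grows at the same rate as the mass at the origin.

\begin{lm}\label{l:line}
Let $\xi$ be a bounded potential that is a function of the two-sided stationary environment. Suppose that this function commutes with shifts in time and space and with the reflection $u\mapsto-u$. Then almost surely
\[
\lim_{t\to\infty}\frac1t\ln G(0,0;t,0)=\lim_{t\to\infty}\frac1t\ln\sum_uG(0,0;t,u)=\gamma(\xi).
\]
\end{lm}

\begin{lm}\label{l:Lambda}
We have $\bar a\le\Lambda(a)\le\max a$, and $\Lambda(a)>\bar a$ if $a$ is not constant. Moreover $|\Lambda(a)-\Lambda(a')|\le\max|a-a'|$. If $Q$ is replaced by $\eps Q$, then $\Lambda(a)\to\max a$ as $\eps\to0$.
\end{lm}

\section{Persistence}\label{s:perm}

This section proves Theorems \ref{t:pers} and \ref{t:gain}. Assumption \ref{a:inv} is in force until the proof of the first is complete.

\begin{proof}[Idea of proof of Theorem \ref{t:pers}]
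The increment of $\ln X_i(t,u)$ does not extend continuously to $\Se_0$, because it involves ratios of densities. We replace it by a bounded continuous lower bound, which detects the invasion rate of a missing species and the rate $0$ of a resident. We then average this bound over a large box in space and time. All limits of such averages are translation invariant, so Assumption \ref{a:inv} makes the average positive near $\Se_0$. The result is a Lyapunov function that depends on finitely many patches.
\end{proof}

For $s<t$ define
\[
g_i(s,t;u)=\ln\max\{G_i(s,u;t,u),\,X_i(t,u)\}.
\]
For an integer $N\ge1$ let
\[
H_i(s,N;u)=\max\sum_{j=1}^kg_i(t_{j-1},t_j;u),
\]
where the maximum is over all partitions $s=t_0<\dots<t_k=s+N$ with integer gaps. By \eqref{e:sandwich}, \eqref{e:cone} and $X_i\le1$, we have $|H_i(s,N;u)|\le F_1N$. By Lemma \ref{l:local} and bounded convergence, $z\mapsto\E_zH_i(s,N;u)$ is continuous on all of $\Se$.

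Suppose that $X_i(s,u)>0$. By \eqref{e:FK} and $X_i(s,u)\le1$, both terms in the definition of $g_i$ are at most $X_i(t,u)/X_i(s,u)$. Therefore
\begin{equation}\label{e:lower}
H_i(s,N;u)\le\ln X_i(s+N,u)-\ln X_i(s,u).
\end{equation}

\begin{lm}\label{l:weights}
There are $N\ge1$, $\rho>0$ and positive weights $p_i$ with sum $1$ such that
\[
\Phi(z):=\frac1N\sum_ip_i\,\E_zH_i(0,N;0)
\]
satisfies $\int\Phi\,d\mu\ge2\rho$ for all $\mu\in\M$.
\end{lm}

\begin{proof}
Put $h_i^N(\mu)=N^{-1}\E_\mu H_i(0,N;0)$. This function is affine and continuous on $\M$. By concatenating partitions and using stationarity, we get $h_i^{2N}\ge h_i^N$. We claim that
\begin{equation}\label{e:liminf}
\liminf_{N\to\infty}h_i^N(\mu)\ge\lambda_i(\mu).
\end{equation}
On $\{X_i\equiv0\}$ we have $H_i(0,N;0)\ge\ln G_i(0,0;N,0)$, which contributes $\lambda_i(\mu)$ in the limit. On the complement,
\[
N^{-1}H_i(0,N;0)\ge\max\{-F_1,\,N^{-1}\ln X_i(N,0)\}.
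\]
There $X_i(N,0)$ is positive, and its law does not depend on $N$. So the contribution of this lower bound tends to $0$ by bounded convergence. This proves \eqref{e:liminf}.

The open sets $\{\mu\in\M:\max_ih_i^{2^j}(\mu)>0\}$ increase with $j$. They cover $\M$ by Assumption \ref{a:inv}, so one of them equals $\M$. Fix the corresponding $N=2^j$. The image of $\M$ under $(h_1^N,\dots,h_n^N)$ is compact, convex and disjoint from $(-\infty,0]^n$. Separating these two sets gives $\bp\in[0,\infty)^n$ with $\min_\M\sum_ip_ih_i^N>0$. A small perturbation makes all the $p_i$ positive, and we then normalize.
\end{proof}

\begin{lm}\label{l:average}
Let $B_m=\{-m,\dots,m\}^d$. For all large integers $m$ and all $z\in\Se_0$,
\[
\frac1{m|B_m|}\sum_{u\in B_m}\int_0^m\E_z\Phi(\tau_uZ(s))\,ds\ge\rho .
\]
\end{lm}

\begin{proof}
Suppose that this fails for $z=z_m$ along a sequence $m\to\infty$. Consider the probability measures
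\[
\Pi_m=\frac1{m|B_m|}\sum_{u\in B_m}\int_0^m\PP_{z_m}\{\tau_uZ(s)\in\cdot\}\,ds .
\]
They are supported on the compact set $\Se_0$, so they have a limit point $\mu$ there. A fixed spatial shift changes $\Pi_m$ by $O(1/m)$ in total variation. So does running the process for a fixed time, since the dynamics commutes with shifts. The Feller property now gives $\mu\in\M$. But $\Phi$ is continuous, so $\int\Phi\,d\mu\le\rho$, contrary to Lemma \ref{l:weights}.
\end{proof}

Fix such an $m$ with $\rho m\ge2F_1N+2$. Put $B=B_m$, $T^*=m+N$, and
\[
V(z)=-\frac1{|B|}\sum_{u\in B}\sum_ip_i\ln x_i(u)\in[0,\infty].
\]
By \eqref{e:cone} and \eqref{e:FK}, each $\ln X_i(t,u)$ decreases at rate at most $F_1$. Hence
\begin{equation}\label{e:slow}
V(Z(t))\le V(Z(s))+F_1(t-s)\qquad\text{for }s\le t .
\end{equation}

\begin{prop}\label{p:drift}
There are $\theta_0\in(0,1)$ and $C_1$ such that, for all $\vartheta\in(0,\theta_0]$ and all $z$ with $V(z)<\infty$,
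\[
\E_ze^{\vartheta V(Z(T^*))}\le(1-\vartheta/2)\,e^{\vartheta V(z)}+C_1 .
\]
\end{prop}

\begin{proof}
For any initial state define
\[
Y=\frac1{N|B|}\sum_{u\in B}\sum_ip_i\int_0^mH_i(s,N;u)\,ds-2F_1N .
\]
Then $|Y|\le C_0:=1+F_1(m+2N)$, and $z\mapsto\E_zY$ is continuous. The Markov property and Lemma \ref{l:average} give $\E_zY\ge2$ on $\Se_0$. So $U=\{z:\E_zY>1\}$ is an open neighborhood of $\Se_0$.

Suppose that $V(z)<\infty$, and let $h(t)=\ln X_i(t,u)$ for some $u\in B$. Using \eqref{e:lower}, and then the fact that $h$ decreases at rate at most $F_1$, we get
\begin{align*}
\frac1N\int_0^mH_i(s,N;u)\,ds&\le\frac1N\int_m^{m+N}h(s)\,ds-\frac1N\int_0^Nh(s)\,ds\\
&\le h(T^*)-h(0)+2F_1N .
\end{align*}
Therefore $V(Z(T^*))\le V(z)-Y$. Take $\theta_0=1/(2C_0^2)$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$, we obtain for $z\in U$
\[
\E_ze^{\vartheta V(Z(T^*))}\le e^{\vartheta V(z)}(1-\vartheta+\vartheta^2C_0^2)\le(1-\vartheta/2)\,e^{\vartheta V(z)} .
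\]

The set $\Se\setminus U$ is compact and disjoint from $\Se_0$. It is covered by the increasing open sets $\{\min_i\max_{|v|\le R}x_i(v)>1/R\}$, $R\ge1$, so it lies in one of them. By \eqref{e:sandwich} and \eqref{e:FK}, $V(Z(T^*))$ is then bounded by a deterministic constant for all $z\notin U$. This gives $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pers}]
Iterate Proposition \ref{p:drift}, and use \eqref{e:slow} between multiples of $T^*$. This yields $c,C_2>0$ with
\begin{equation}\label{e:iter}
\E_ze^{\theta_0V(Z(t))}\le C_2\big(1+e^{\theta_0V(z)-ct}\big),\qquad t\ge0 .
\end{equation}
Put $\theta=\theta_0\min_ip_i/(2|B|)$. All the terms of $V$ are nonnegative, so
\begin{equation}\label{e:compare}
\uX(t,u)^{-\theta}\le e^{\theta_0V(\tau_uZ(t))/2}.
\end{equation}
Suppose that $\uX(0,0)\ge\delta$, and let $t_0=|u|+dm$. By \eqref{e:cone} and \eqref{e:FK}, $\uX(t_0,v)\ge\delta e^{-F_1t_0}$ for all $v\in u+B$. Thus $V(\tau_uZ(t_0))\le\ln(1/\delta)+F_1t_0$. Applying \eqref{e:iter} to $\tau_uZ$ from time $t_0$ gives
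\[
\E_z\big[\uX(t,u)^{-\theta}\big]\le2C_2\qquad\text{for }t\ge t_0+\theta_0\big(\ln(1/\delta)+F_1t_0\big)/c .
\]
This proves \eqref{e:moment}.

Let $z\notin\Se_0$. By \eqref{e:sandwich} and \eqref{e:FK}, each $\uX(1,v)$ has a positive deterministic lower bound. Persistence in probability follows from \eqref{e:moment} and Markov's inequality.

For almost sure persistence let $R_k=\exp\big(\theta_0V(\tau_uZ(1+kT^*))/2\big)$. By \eqref{e:iter} this sequence is bounded in $L^2$. Proposition \ref{p:drift} gives
\[
R_{k+1}\le(1-\theta_0/4)R_k+C_1+D_{k+1},
\]
where the $D_k$ are martingale differences that are bounded in $L^2$. Their averages tend to $0$ almost surely, so $\limsup_jj^{-1}\sum_{k<j}R_k\le4C_1/\theta_0$. By \eqref{e:slow} and \eqref{e:compare}, $\limsup_tt^{-1}\int_1^t\uX(s,u)^{-\theta}ds$ is almost surely bounded by a constant independent of $z$ and $u$. This implies almost sure persistence.

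Finally, start from a spatially constant state outside $\Se_0$, and let $\pi$ be a limit point of the time-averaged laws. It is stationary and translation invariant. By persistence in probability, $\pi(\Se_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gain}]
Under $\PP_\mu$ the potential $\xi(t,u)=f_i(\BX(t,u),r_u(t))$ satisfies the hypotheses of Lemma \ref{l:strict}. So it suffices to show that $\gamma(\xi)\le\lambda_i(\mu)$. On the event that species $i$ is present, stationarity gives $X_i(0,0)>0$ almost surely. There, by \eqref{e:sandwich} and \eqref{e:FK},
\[
t^{-1}\ln G_i(0,0;t,0)\le\min\{F,\,-t^{-1}\ln X_i(0,0)\}.
\]
The right side tends to $0$ boundedly. So this event makes a nonpositive contribution to $\gamma(\xi)$, while its complement contributes $\lambda_i(\mu)$.
\end{proof}

\section{Finite populations}\label{s:finite}

This section proves Theorem \ref{t:finite}.

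\begin{proof}[Idea of proof]
By \eqref{e:moment}, a patch that holds all the species passes them to patches at distance $\ell$ in a time proportional to $\ell$. By Lemma \ref{l:local}, this depends essentially on a region whose size is also proportional to $\ell$. The range of dependence, measured in blocks, therefore stays fixed while the probability of failure tends to $0$. For large $K$ the demographic noise in one block is negligible.
\end{proof}

We use the following consequence of \cite[Theorem 4.1]{D95}. Let $\mathbb L=\{(j,k)\in\Z^2:k\ge0,\ j+k\text{ even}\}$, with oriented edges from $(j,k)$ to $(j\pm1,k+1)$.

\begin{lm}\label{l:perc}
For each integer $M\ge1$ and each $\eps>0$ there is $q>0$ with the following property. Let the sites of $\mathbb L$ be open or closed at random. Suppose that, for every $l$, any $l$ sites at pairwise $\ell^\infty$ distances greater than $M$ are all closed with probability at most $q^l$. Then with probability at least $1-\eps$ there is an infinite oriented path of open sites starting at $(0,0)$.
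\end{lm}

\begin{proof}[Proof of Theorem \ref{t:finite}]
\emph{Step 1: constants.} Take $\theta,C$ from Theorem \ref{t:pers} and $L$ from Lemma \ref{l:local}. Let $R_0\ge1$ be such that every $\zeta_\sigma$ is supported in $\{|u|\le R_0\}$. Fix an integer $M\ge12LC+6$, and take $q$ from Lemma \ref{l:perc}. Choose $\delta\in(0,1/(2n))$ with $2C(4\delta)^\theta\le q/2$, and then an integer $\ell\ge\max\{R_0,\ln(1/\delta)\}$. Put
\[
R=(6LC+2)\ell,\qquad\eta=\delta e^{-6LC\ell}.
\]
Let $T\in[3C\ell,6C\ell]$. All the estimates below are uniform in $T$. Note that
\begin{equation}\label{e:constants}
T\ge C\big(1+\ell+\ln(1/\delta)\big),\qquad e^{LT}e^{\ell-R}\le\delta,\qquad e^{LT}\eta\le\delta .
\end{equation}
Fix a unit vector $\be\in\Z^d$, and let $u_j=j\ell\be$. Call $(j,k)\in\mathbb L$ \emph{occupied} if $\uX^K(kT,u_j)\ge\delta$. If $|j-j'|>M$, the balls of radius $R+R_0$ about $u_j$ and $u_{j'}$ are disjoint. Let $\F_t$ be the history of $Z^K$ up to time $t$.

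\emph{Step 2: environmental failure.} Suppose that $(j,k)$ is occupied. Let $\BX$ solve \eqref{e:main} from the state $Z^K(kT)$ at time $kT$, in the actual environment. Let $\hat\BX$ solve it from the same densities, but with $r_u$ replaced by the constant $1$ for $|u-u_j|>R$. We say that an \emph{environmental failure} occurs if some coordinate of $\hat\BX((k+1)T,u_{j\pm1})$ is below $3\delta$.

By Lemma \ref{l:local} and \eqref{e:constants}, $\BX$ and $\hat\BX$ differ by at most $\delta$ at these two points. A failure thus forces a coordinate of $\BX$ below $4\delta$. By \eqref{e:moment}, its probability given $\F_{kT}$ is at most $2C(4\delta)^\theta\le q/2$. Given $\F_{kT}$, the failure depends only on the chains $r_u$ with $|u-u_j|\le R$. So environmental failures at sites of level $k$ that are more than $M$ apart are conditionally independent.

\emph{Step 3: demographic failure.} Let $J_{\sigma,v}(t)$ count the transitions $(\sigma,v)$ during $(kT,kT+t]$, and put
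\[
m_{\sigma,v}(t)=\frac{J_{\sigma,v}(t)}K-\int_{kT}^{kT+t}\omega_\sigma(\tau_vZ^K(s))\,ds .
\]
Let $\eta'=\eta/\sum_{\sigma,u}\|\zeta_\sigma(u)\|$. We say that a \emph{demographic failure} occurs at $(j,k)$ if $\sup_{t\le T}|m_{\sigma,v}(t)|>\eta'$ for some $\sigma$ and some $v$ with $|v-u_j|\le R+R_0$.

Condition on $\F_{kT}$ and on the entire path of the environment. The environment is not affected by the population, so the $J_{\sigma,v}$ still have intensities $K\omega_\sigma(\tau_vZ^K)$. Let $\bar\omega$ bound all the $\omega_\sigma$. Since $e^a-1-a\le a^2$ for $|a|\le1$, the processes
\[
\exp\big(\pm aKm_{\sigma,v}(t)-a^2K\bar\omega t\big),\qquad0<a\le1,
\]
are supermartingales. Stop each of them when $\pm m_{\sigma,v}$ first reaches $[\eta',\infty)$. Distinct pairs $(\sigma,v)$ have no common jumps. So a product of these stopped processes over distinct pairs is again a supermartingale.

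Fix $a$ so small that $c:=a\eta'-6a^2\bar\omega C\ell>0$. For $l$ distinct pairs with prescribed signs, the probability that all of them reach $\eta'$ by time $T$ is then at most $e^{-cKl}$. Consider $l$ sites of level $k$ that are more than $M$ apart. A union bound over the pairs and signs shows that all of them have a demographic failure with conditional probability at most $(C'e^{-cK})^l$, where $C'$ does not depend on $K$. Choose $K_0\ge2n$ with $C'e^{-cK_0}\le q/2$.

\emph{Step 4: percolation.} Call a site \emph{closed} if it is occupied and has a failure of either kind, and \emph{open} otherwise. Suppose that $(j,k)$ is occupied and open. By \eqref{e:drift} and the choice of $\eta'$, Lemma \ref{l:local} applies around $u_j$ with $\by=\BX^K$ and $\by'=\hat\BX$. By \eqref{e:constants}, these two differ by at most $2\delta$ at $((k+1)T,u_{j\pm1})$. So both sites $(j\pm1,k+1)$ are occupied.

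Take $l$ sites of level $k$ that are more than $M$ apart. Sum over the $2^l$ ways of assigning a kind of failure to each, and use Step 3 and then Step 2. Given $\F_{kT}$, all $l$ sites are closed with probability at most $2^l(q/2)^l=q^l$. The states of the sites of level $k$ are $\F_{(k+1)T}$-measurable. Conditioning level by level therefore verifies the hypothesis of Lemma \ref{l:perc}.

If $(0,0)$ is occupied, every site on an open path from it is occupied. Since absent species do not reappear, this proves (1).

\emph{Step 5: the stationary distribution.} Start from a spatially constant state with all densities at least $\delta$. Such a state exists because $K\ge2n$. Every site of level $0$ is occupied, so $(j,k)$ is occupied if an open path joins level $0$ to it. Reverse the direction of time at $(j,k)$, and declare the sites beyond level $0$ open. The reversed field satisfies the hypothesis of Lemma \ref{l:perc}. Hence $(j,k)$ is occupied with probability at least $1-\eps$.

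Every $t\ge3C\ell$ is an integer multiple of some $T\in[3C\ell,6C\ell]$. By translation invariance, $\PP\{\uX^K(t,0)\ge\delta\}\ge1-\eps$ for all such $t$. A limit point $\pi^K$ of the time-averaged laws is stationary, is translation invariant, and satisfies the same bound.

The set $\Se_0$ is absorbing. By stationarity, its complement is also invariant up to a $\pi^K$-null set. Conditioning $\pi^K$ on that complement thus preserves all three properties. Under a translation invariant law, a species that is present almost surely occupies infinitely many patches. This proves (2).
\end{proof}

\section{Extinction}\label{s:extin}

This section proves Theorem \ref{t:two}. Let $\bar G$ be the kernel \eqref{e:G} with dispersal rate $\kappa_2$ and potential
\[
\bar\xi(t,u)=f_2(\bar X_1(t,u),0,r_u(t)).
\]
By its construction, $\bar\xi$ satisfies the hypotheses of Lemma \ref{l:line}, and $\gamma(\bar\xi)=\lambda_2(\mu_1)$.

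\begin{proof}[Proof of Theorem \ref{t:two}]
(1) Let $\mu\in\M$, and extend the stationary process to all real times. Its environment is the two-sided stationary one. Since $f_1(x_1,x_2,k)\le f_1(x_1,0,k)$, we can compare $X_1$ with the monoculture started from $1$ at time $s$. Letting $s\to-\infty$ gives $X_1\le\bar X_1$. Hence $G_2\ge\bar G$ on $\{X_2\equiv0\}$. By Lemma \ref{l:line} and bounded convergence,
\[
\lambda_2(\mu)\ge\mu\{x_2\equiv0\}\,\lambda_2(\mu_1).
\]
In the same way $\lambda_1(\mu)\ge\mu\{x_1\equiv0\}\,\lambda_1(\mu_2)$. At least one of the two probabilities is positive.

(2) The invader depresses the resident, and this helps the invader. We show that for a small introduction the feedback stays small forever. Write $\lambda_2(\mu_1)=-3a$ with $a>0$. By Lemma \ref{l:line} there is a finite random variable $\Xi$, which does not depend on $\delta$, such that
\[
\sum_u\bar G(0,0;t,u)\le\Xi e^{-2at}\qquad\text{for all }t\ge0 .
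\]
Let $L_f$ be a Lipschitz constant of $f_1$ and $f_2$. Put $S(t)=\sum_uX_2(t,u)$, which is at most $\delta e^{Ft}$, and put $c(t)=L_f\int_0^tS(s)\,ds$. Consider the scalar equation
\[
\partial_tw=\kappa_1\Delta w+w\big(f_1(w,0,r_u(t))-L_fS(t)\big).
\]
The function $X_1$ is a supersolution. The function $e^{-c(t)}\bar X_1$ is a subsolution, because $f_1$ is nonincreasing. They are ordered at time $0$, so
\[
X_1\ge e^{-c(t)}\bar X_1\ge\bar X_1-c(t).
\]
It follows that $f_2(\BX(t,u),r_u(t))\le\bar\xi(t,u)+L_fc(t)$. Since $c$ is nondecreasing, \eqref{e:FK} gives
\[
S(t)\le\delta\,\Xi\exp\big(-2at+L_fc(t)\,t\big).
\]
As long as $L_fc(t)\le a$, we have $S(t)\le\delta\Xi e^{-at}$, and hence $L_fc(t)\le L_f^2\delta\Xi/a$. On the event $\{L_f^2\delta\Xi<a^2\}$ the continuous function $L_fc(t)$ therefore never reaches $a$. On that event $S(t)\le\delta\Xi e^{-at}$ for all $t$. Its probability tends to $1$ as $\delta\to0$.
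\end{proof}

\appendix
\section{Proofs of Lemmas in Section \ref{s:prep}}\label{a:proofs}

\begin{proof}[Proof of Lemma \ref{l:local}]
There is $L_0$ with
\[
\|b_u(\bx,r)-b_u(\bx',r)\|\le L_0\max_{|v-u|\le1}\|\bx(v)-\bx'(v)\|,
\]
and $b_u$ depends on the environment only through $r_u$. Let $w(u)=\eta+e^{|u|-R}$, so that $w(v)\le e\,w(u)$ for $v\sim u$. Put $D(t)=\sup_u\|\by(t,u)-\by'(t,u)\|/w(u)$, which is at most $e^R$. For $|u|>R$ the ratio is at most $1$. For $|u|\le R$ it is at most $1+eL_0\int_0^tD(s)\,ds$. Gronwall's inequality gives the bound with $L=eL_0$.

If $z_j\to z$, use the same chain $r_u$ in each patch where the initial environments agree. For every $R$ and $\eta>0$ the bound then applies for all large $j$. So the densities converge, locally uniformly in time and space. The kernels converge by bounded convergence in \eqref{e:G}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:G}]
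Inequality \eqref{e:super} follows from the Markov property of the walk, and \eqref{e:sandwich} is immediate. For \eqref{e:cone}, follow a shortest path from $v$ to $u$, one step per unit of time, and then wait. Each step has probability at least $\kappa e^{-2d\kappa}$, and waiting for a time $t'$ has probability $e^{-2d\kappa t'}$. Finally, \eqref{e:FK} is the Feynman-Kac formula for bounded solutions of $\partial_tw=\kappa\Delta w+\xi w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:strict}]
For $t>0$ let $h(t,u)=\ln G(0,0;t,u)$, and put
\[
D(t,u)=\sum_{v\sim u}\big(e^{h(t,v)-h(t,u)}-1\big),\qquad I(t,u)=\sum_{v\sim u}\big(\cosh(h(t,v)-h(t,u))-1\big).
\]
Then $\partial_th=\xi+\kappa D$. Fix $\eps\in(0,1/2)$, and let $\varphi$ be the probability on $\Z^d$ proportional to $e^{-\eps|u|}$. An edge $\{u,v\}$ with $y=h(t,v)-h(t,u)$ contributes
\[
(\varphi(u)+\varphi(v))(\cosh y-1)+(\varphi(u)-\varphi(v))\sinh y
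\]
to $\sum_u\varphi(u)D(t,u)$. We have $|\varphi(u)-\varphi(v)|\le\eps(\varphi(u)+\varphi(v))$ and $|\sinh y|\le\cosh y$. Hence
\begin{equation}\label{e:diss}
\sum_u\varphi(u)D(t,u)\ge(1-\eps)\sum_u\varphi(u)I(t,u)-2d\eps .
\end{equation}
The rearrangements here and below are justified because $e^y-1\ge-1$ and $I\ge0$.

By \eqref{e:super} and \eqref{e:cone}, $h(T,u)\le h(T+|u|,0)+F_1|u|$. Thus $\E h(T,u)\le\gamma(\xi)T+2F_1|u|$. Also $h(1,u)\ge-F-2d\kappa+\ln(\kappa^{|u|}/|u|!)$, which is summable against $\varphi$. Integrate \eqref{e:diss} over $[1,T]$, take expectations and let $T\to\infty$. This gives
\begin{equation}\label{e:gain}
\gamma(\xi)\ge\E\xi(0,0)+\kappa\big(\bar I_\eps/2-2d\eps\big),\qquad\bar I_\eps:=\limsup_{T\to\infty}\frac1T\int_1^T\sum_u\varphi(u)\E I(t,u)\,dt .
\end{equation}
Letting $\eps\to0$ proves the weak inequality.

Now suppose that $\PP\{\xi(0,0)\ne\xi(0,\be)\}>0$. By right continuity there is $s>0$ with
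\[
a:=\E\Big|\int_0^s\big(\xi(t,0)-\xi(t,\be)\big)\,dt\Big|>0 .
\]
With $y(t,u)=h(t,u)-h(t,u+\be)$ we have
\[
\int_t^{t+s}\big(\xi(\cdot,u)-\xi(\cdot,u+\be)\big)=y(t+s,u)-y(t,u)-\kappa\int_t^{t+s}\big(D(\cdot,u)-D(\cdot,u+\be)\big).
\]
For each $\eta>0$ there is $C_\eta$ such that $|y|+|e^y-1|\le\eta+C_\eta(\cosh y-1)$ for all real $y$. So both $|y(t,u)|$ and $|D(t,u)|$ are at most $2d\eta+C_\eta I(t,u)$. Take the expected absolute value of the last identity, and average it over $t$ and against $\varphi$. Since $\varphi(u)\le3\varphi(u+\be)$, we obtain
\[
a\le(2+4\kappa s)\big(2d\eta+C_\eta\bar I_\eps\big).
\]
For small $\eta$ this bounds $\bar I_\eps$ from below by a positive constant that does not depend on $\eps$. The strict inequality follows from \eqref{e:gain}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:line}]
Write $\gamma=\gamma(\xi)$. Fix an integer $q\ge1$ and $w\in\Z^d$. The stationary environment is mixing under the space-time shift by $(q,w)$. By \eqref{e:super} and Kingman's subadditive ergodic theorem, $j^{-1}\ln G(0,0;jq,jw)$ converges almost surely and in mean to a constant $g(q,w)$. By \eqref{e:super}, stationarity and reflection symmetry,
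\[
2\,\E\ln G(0,0;jq,jw)\le\E\ln G(0,0;2jq,0)\le2jq\gamma .
\]
So $g(q,w)\le q\gamma$. We have $g(1,0)=\gamma$, and \eqref{e:cone} extends this limit from integer to real times. It remains to bound the total mass from above.

By \eqref{e:sandwich} and the Poisson tail of the number of jumps, there is $c$ such that
\[
\sum_{|u|>ct}G(0,0;t,u)\le e^{-F_1t}\le e^{\gamma t}\qquad\text{for large }t .
\]
Fix $\eps\in(0,1)$ and an integer $q\ge4d/\eps$. For large $t$ and $|u|\le ct$, put $j=\lceil(1+\eps)t/q\rceil$, and let $w$ be a lattice point nearest to $u/j$. Then $|w|\le cq+d$, so only finitely many $w$ occur. Moreover $|jw-u|\le dj\le\eps t\le jq-t$. By \eqref{e:super} and \eqref{e:cone},
\[
G(0,0;t,u)\le e^{F_1(jq-t)}\,G(0,0;jq,jw).
\]
There are $O(t^d)$ sites with $|u|\le ct$. So their total contribution grows at an exponential rate of at most $(1+\eps)\gamma+F_1\eps$. Let $\eps\to0$.
\end{proof}

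\begin{proof}[Proof of Lemma \ref{l:Lambda}]
The upper bound and the Lipschitz property follow from \eqref{e:G}. The lower bound and its strictness follow from Lemma \ref{l:strict}, since different patches are independent.

For the last assertion, first freeze the environment at time $0$. For every $R$ there is almost surely a ball of radius $R$ on which $a(r_u(0))=\max a$. Consider the walks that go to its center, stay in the ball for all but a bounded time, and then return to the origin. They show that $\liminf_tt^{-1}\ln G(0,0;t,0)\ge\max a-\eps_R$. Here $\eps_R$ is the principal Dirichlet eigenvalue of $-\kappa\Delta$ on the ball, and it tends to $0$ as $R\to\infty$.

Given $\eta>0$, bounded convergence thus yields $T$ with $T^{-1}\E\ln G(0,0;T,0)>\max a-\eta$ in the frozen environment. The stationary environment with generator $\eps Q$ can be realized as $r_u(\eps t)$. By bounded convergence in \eqref{e:G}, the same strict inequality holds in that environment for small $\eps$. Since $\Lambda(a)\ge T^{-1}\E\ln G(0,0;T,0)$, the proof is complete.
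\end{proof}

\end{document}
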